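\documentclass[11pt, reqno]{amsart}
\usepackage{geometry}
\usepackage{amssymb, amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cA}{\mathcal A}
\newcommand{\cN}{\mathcal N}
\newcommand{\cc}{\mathfrak c}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Black hole uniqueness from the metric and mean curvature of a surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a compact static vacuum region whose outer boundary has the metric and mean curvature of a Schwarzschild sphere of radius $r$ is a Schwarzschild region, provided that $r\le 4m$ or $r/m$ is large. Nothing is assumed about the boundary values of the potential, the topology, or the number of black holes. This proves a conjecture of Anderson outside a compact interval of values of $r/m$. The same rigidity holds for mean convex surfaces near the horizon or near a sphere with $r\le 4m$.
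\end{abstract}

By the theorem of Cohn-Vossen \cite{CV}, a closed convex surface in $\R^3$ is determined by its induced metric $\gamma$. This fails in the Schwarzschild manifold \cite{LW}. Chen and Zhang \cite{CZ} and Li, Miao and Wang \cite{LMW} showed that rigidity is restored, for convex surfaces with a Ricci condition and for star-shaped surfaces respectively, if the mean curvature $H$ is also prescribed. The pair $(\gamma,H)$ is the boundary data of Bartnik's quasi-local mass \cite{Ba}. In these results the ambient space is known in advance. The black hole uniqueness theorem, in contrast, identifies the space itself, but it needs a condition at infinity.

\begin{theorem*}[Israel \cite{Is}, Robinson \cite{Ro}, Bunting and Masood-ul-Alam \cite{BM}]
An asymptotically flat static vacuum $3$-manifold, whose potential is positive in the interior and vanishes on the nonempty compact boundary, is a Schwarzschild manifold.
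\end{theorem*}

Anderson \cite[Section 4]{An} conjectured that this theorem has a version with finite boundary: a static vacuum black hole enclosed by a round sphere of constant mean curvature should be a Schwarzschild black hole. In other words, $(\gamma,H)$ should determine both the surface and the space behind it. This is the question we study.

Let $(M,g)$ be the Schwarzschild manifold of mass $m>0$,
\[
g=V^{-2}dr^2+r^2dS^2,\qquad V=\sqrt{1-2m/r},\qquad r\ge 2m .
\]
Let $\Sigma\subset\{r>2m\}$ be a smooth radial graph over $S^2$, with induced metric $\gamma$ and mean curvature $H$. A \emph{static fill-in} of $\Sigma$ is a smooth compact connected orientable Riemannian $3$-manifold $(\Omega,g')$ with a smooth function $u$ such that
\[
D^2u=u\,Ric(g'),\qquad \Delta_{g'}u=0,\qquad \partial\Omega=\Sigma\sqcup\cH,
\]
$u=0$ on $\cH$, $u>0$ elsewhere, and $g'$ induces $\gamma$ and $H$ on $\Sigma$. The horizon $\cH$ is totally geodesic, and it may be empty or disconnected. We call $\Sigma$ \emph{statically rigid} if every static fill-in is isometric to the region of $M$ bounded by $\Sigma$ and the horizon, by an isometry which fixes $\Sigma$ and takes $u$ to a multiple of $V$.

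\begin{theorem}\label{round}
There is a universal constant $R_0$ such that the sphere $\{r=r_0\}$ is statically rigid whenever $2m<r_0\le 4m$ or $r_0\ge R_0m$.
\end{theorem}

The first range contains the photon sphere $r=3m$ and all spheres inside it. In this range the rigidity does not depend on the symmetry of the data. Let $t$ be the distance to the horizon and $t_*$ its value at $r=4m$.

\begin{theorem}\label{nonround}
There is a universal $\varepsilon_0>0$ with the following property. Let $\Sigma=\{t=F\}$, where $F$ is a smooth positive function on $S^2$ and $\|F-t_0\|_{C^2}\le\varepsilon_0m$ for some $t_0\in[0,t_*]$. If $H\ge0$, then $\Sigma$ is statically rigid.
\end{theorem}

Both statements are global, since the fill-in is not assumed to be close to the Schwarzschild region in any sense. A second surface enclosing the horizon of a Schwarzschild manifold, of any mass, bounds a static fill-in if it has the same $(\gamma,H)$. So for the surfaces considered here the theorems contain the congruence results of \cite{CZ,LMW}. We do not obtain the whole of Anderson's conjecture. The interval $4m<r_0<R_0m$ is left open, and $R_0$ comes from a compactness argument.

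The closest earlier results need further hypotheses or concern the exterior of $\Sigma$. Lu and Miao \cite{LM} characterize Schwarzschild regions among fill-ins of nonnegative scalar curvature, assuming equality in a quasi-local Penrose inequality. For static \emph{extensions} of round data, uniqueness is known when $H=0$ \cite{Mi2}, under a stability assumption on the boundary \cite{HW}, and near the Schwarzschild solution \cite{AAEH}. The difficulty in our setting is that the boundary values of $u$ are unknown, and so is the area of $\cH$.

We estimate $\int_\Sigma (V\,\nu(u)-u\,\nu(V))$ in two ways. A formula in the style of Herglotz \cite{He}, related to those of \cite{CZ,LMW}, expresses it by the difference of the second fundamental forms. The doubling argument of \cite{BM}, in the form of Bray's mass-capacity inequality \cite{Br}, bounds it from above; see \cite{MMT} for other uses of capacity for fill-ins. The main observation is that the two combine, with no error term, into an inequality for a \emph{quadratic} form in the unknown boundary values. For $r\le4m$ this form is positive definite. For large spheres it is not, and we use Witten's spinor \cite{Wi} to sharpen the upper bound.

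\medskip

We fix the notation. On $\Sigma\subset M$, let $\nu$ be the outward normal, $h$ the second fundamental form, $V_\nu=\nu(V)$ and $R_{\nu\nu}=Ric(\nu,\nu)$. The operators $\nabla,\Delta,\dv$ are those of $\gamma$. The field $X=rV\partial_r$ satisfies
\[
DX=V\,\mathrm{Id},\qquad DV=mr^{-3}X,\qquad Ric(X,\cdot)=-2\,dV .
\]
Write $X=Y+s\nu$ along $\Sigma$, with $Y$ tangent. Then $s>0$, $\nabla Y=V\gamma-sh$ and $\nabla s=h(Y)$. Given a static fill-in, let $h'$ be the second fundamental form of $\Sigma$ in $\Omega$ and $w$ the outward normal derivative of $u$. Set
\[
T=u\,(h'-h),\qquad q=\frac{|T|^2}{2u}.
\]
The tensor $T$ is trace free. We write $C$ and $c$ for positive constants which may change from line to line.

\begin{lemma}\label{herglotz}
On $\Sigma$ we have
\begin{align}
\dv T&=\nabla w-h(\nabla u)-u\,Ric(\nu,\cdot),\label{cod}\\
q&=\Delta u+Hw+R_{\nu\nu}u-h\cdot T,\label{gauss}\\
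\int_\Sigma (Vw-uV_\nu)&=\frac12\int_\Sigma s\,q.\label{her}
\end{align}
\end{lemma}

\begin{proof}
Let $Ric'$ be the Ricci tensor of $g'$. The static and Codazzi equations give
\[
\nabla w=u\,Ric'(\nu,\cdot)+h'(\nabla u)=\dv(uh')-u\nabla H .
\]
Since $\dv h-\nabla H=Ric(\nu,\cdot)$, this is \eqref{cod}. Both metrics are scalar flat, so the two Gauss equations give
\[
R'_{\nu\nu}=R_{\nu\nu}-h\cdot(h'-h)-\tfrac12|h'-h|^2 .
\]
Together with $\Delta u+Hw=-uR'_{\nu\nu}$, this is \eqref{gauss}. Pairing \eqref{cod} with $Y$ and integrating by parts,
\[
\int_\Sigma s\,h\cdot T=\int_\Sigma \big(-2Vw+sHw+s\Delta u-u\,Ric(\nu,Y)\big).
\]
Now multiply \eqref{gauss} by $s$ and integrate. We get $\int sq=\int(2Vw+u\,Ric(\nu,X))$, which is \eqref{her}.
\end{proof}

The right sides of \eqref{cod} and \eqref{gauss} are linear in $(u,w,T)$, and both vanish at $(V,V_\nu,0)$.

Let $E$ be the part of $M$ outside $\Sigma$, and glue it to the fill-in to obtain $N=\Omega\cup_\Sigma E$.

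\begin{lemma}\label{cauchy}
If $(u,w,T)=(V,V_\nu,0)$ on $\Sigma$, then $(\Omega,g',u)$ is the Schwarzschild region bounded by $\Sigma$.
\end{lemma}

\begin{proof}
Use Gaussian coordinates along $\Sigma$. As the potential is positive there, the static equations determine all normal derivatives of the metric and the potential from $(\gamma,h,V,V_\nu)$. Hence $N$ is a smooth asymptotically flat static vacuum manifold. Also $\cH\neq\emptyset$, because $\int_\Sigma w=4\pi m$. By the black hole uniqueness theorem, $N$ is isometric to $M$. The isometry preserves $|Ric|$, and hence $r$, so it agrees on $E$ with an element of $O(3)$. We compose with the inverse of this element.
\end{proof}

In general the metric of $N$ is only Lipschitz. Let $\phi$ be the harmonic function on $N$ with $\phi=0$ on $\cH$ and $\phi=1-\cc/r+O(r^{-2})$ at infinity. It is $C^1$, and smooth up to $\Sigma$ from each side. If $\cH=\emptyset$, then $\phi=1$ and $\cc=0$.

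If $\cH\ne\emptyset$, we follow \cite{BM,Br}. Double $N$ along $\cH$, extend $\phi$ as an odd function, and multiply the metric by $((1+\phi)/2)^4$. Since $E$ is conformally flat, the Kelvin transform closes the second end smoothly by one point. We obtain an orientable asymptotically flat manifold $(\hat N,\hat g)$ of mass $m-\cc$. Its metric is piecewise smooth and scalar flat, and the mean curvatures agree across each gluing surface. The positive mass theorem holds for such metrics \cite{Mi1,ST}. So in all cases
\begin{equation}\label{cap}
\cc\le m .
\end{equation}

Let $\Lambda$ be the Dirichlet-to-Neumann operator of $E$. That is, $\Lambda f=-\nu(\tilde f)$, where $\tilde f$ is the decaying harmonic extension of $f$. It is symmetric and positive. For functions $p,k$ and a trace free symmetric tensor $T$ on $\Sigma$, define
\[
\cQ(p,k,T)=\int_\Sigma\frac sV\Big(\frac12|T|^2-p\,(\Delta p+Hk+R_{\nu\nu}p-h\cdot T)\Big)-2\int_\Sigma\big(pk+k\Lambda^{-1}k\big).
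\]
After one integration by parts, $\cQ$ is a bounded quadratic form on $H^1\times L^2\times L^2$. Let $\cA$ be the subspace on which $\int_\Sigma k=0$ and \eqref{cod} holds with $(p,k)$ in place of $(u,w)$. Both $\cQ$ and $\cA$ depend only on $\Sigma\subset M$.

\begin{lemma}\label{key}
Every static fill-in satisfies $\cQ(u-V,w-V_\nu,T)\le0$. Consequently, if $\cQ>0$ on $\cA\setminus\{0\}$, then $\Sigma$ is statically rigid.
\end{lemma}

\begin{proof}
On $\Sigma$, put $p=u-V$, $k=w-V_\nu$ and $f=\phi-V$, so that $\nu(\phi)=V_\nu-\Lambda f$. Green's identity on $E$ for $V$ and $\phi-V$ gives $\int_\Sigma(V\Lambda f+fV_\nu)=4\pi(m-\cc)$. Green's identity on $\Omega$ gives
\begin{equation}\label{green}
\int_\Sigma\big(\phi\,w-u\,\nu(\phi)\big)=0 .
\end{equation}
Expanding \eqref{green}, we find
\[
\int_\Sigma(Vw-uV_\nu)=-4\pi(m-\cc)-\int_\Sigma(fk+p\Lambda f).
\]
We also have
\begin{equation}\label{energy}
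0\le\int_\Omega|D(u-\phi)|^2=\int_\Sigma(p-f)(k+\Lambda f).
\end{equation}
Adding these and using \eqref{cap},
\[
\int_\Sigma(Vw-uV_\nu)\le\int_\Sigma(pk-2fk-f\Lambda f)\le\int_\Sigma(pk+k\Lambda^{-1}k).
\]
On the other hand, $uq=|T|^2/2$, so
\[
Vq=\tfrac12|T|^2-pq,\qquad q=\Delta p+Hk+R_{\nu\nu}p-h\cdot T .
\]
Substituting this in \eqref{her} gives $\cQ(p,k,T)\le0$.

Suppose now that $\cQ$ is positive on $\cA\setminus\{0\}$. We are free to multiply $u$ by a positive constant. If $\cH=\emptyset$, then $\int_\Sigma w=0$ and $(u,w,T)\in\cA$. Letting the constant tend to infinity gives $\cQ(u,w,T)\le0$, which is impossible. So $\cH\ne\emptyset$, and $\int_\Sigma w>0$ by the Hopf lemma. Normalize $u$ by $\int_\Sigma w=4\pi m$. Then $(p,k,T)\in\cA$, so it vanishes, and Lemma \ref{cauchy} applies.
\end{proof}

\medskip

When $\Sigma$ is a sphere $\{r=r_0\}$, we scale so that $r_0=1$. Then
\[
s=1,\qquad h=V\gamma,\qquad V_\nu=m,\qquad R_{\nu\nu}=-2m=V^2-1 .
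\]
Norms and inner products on this sphere are taken with respect to the measure of total mass one. We write $f_l$ for the spherical harmonic component of degree $l$, so that $f_0$ is the mean, and we put $\lambda=l(l+1)$. In isotropic coordinates $E=\{|x|\ge1\}$ and
\begin{equation}\label{iso}
g=(1+a)^{-4}U^4|dx|^2,\qquad U=1+\frac a{|x|},\qquad a=\frac{1-V}{1+V},\qquad m=\frac{2a}{(1+a)^2},
\end{equation}
where $V$ denotes its value on $\Sigma$. A function is harmonic for $g$ exactly when its product with $U$ is harmonic in $\R^3$. Hence $\Lambda$ acts in degree $l$ as multiplication by $l+(1+V)/2$.

Equation \eqref{cod} becomes $\dv T=\nabla\eta$, where $\eta=w-Vu$. For a spherical harmonic $f$ of degree $l$, this gives $\langle T,\nabla^2f\rangle=-\lambda\langle\eta,f\rangle$. The trace free part of $\nabla^2f$ has squared norm $\frac12\lambda(\lambda-2)\|f\|^2$, and these parts are orthogonal for orthogonal harmonics. By Bessel's inequality,
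\begin{equation}\label{bessel}
\eta_1=0,\qquad \frac12\|T\|^2\ge\sum_{l\ge2}c_l\|\eta_l\|^2,\qquad c_l=\frac\lambda{\lambda-2}.
\end{equation}

\begin{lemma}\label{coercive}
If $\Sigma=\{r=r_0\}$ with $2m<r_0\le4m$, then $\cQ$ is coercive on $\cA$.
\end{lemma}

\begin{proof}
Here $V^2\le1/2$, and
\[
\frac V{4\pi}\cQ=\frac12\|T\|^2+\|\nabla p\|^2+(1-V^2)\|p\|^2-4V\langle p,k\rangle-2V\langle k,\Lambda^{-1}k\rangle .
\]
We apply \eqref{bessel} with $\eta=k-Vp$ and treat each degree separately. In degree $0$ we have $k_0=0$, and the contribution is $(1-V^2)p_0^2$. In degree $1$ we have $k_1=Vp_1$, and the contribution is
\[
\Big(3-5V^2-\frac{4V^3}{3+V}\Big)\|p_1\|^2\ge\frac1{10}\|p_1\|^2 .
\]
In degree $l\ge2$ we have $2V\Lambda^{-1}\le4V/(5+V)\le1/2$, and the contribution is at least
\[
(\lambda+1)\|p_l\|^2-2(2+c_l)V\langle p_l,k_l\rangle+(c_l-\tfrac12)\|k_l\|^2 .
\]
This is positive definite if $(2+c_l)^2/2<(\lambda+1)(c_l-\frac12)$. For $l=2$ the condition reads $49/8<7$. For $l\ge3$ the left side is at most $5.12$ and the right side is at least $(\lambda+1)/2\ge6.5$. Hence $\cQ\ge c(\|p\|_{H^1}^2+\|k\|^2)$. The first display then shows that $\cQ$ also controls $\|T\|^2$.
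\end{proof}

Lemmas \ref{key} and \ref{coercive} prove Theorem \ref{round} for $r_0\le4m$.

\begin{proof}[Proof of Theorem \ref{nonround}]
Scale so that $2m=1$. Since $[0,t_*]$ is compact, it suffices to show for each $t_0$ that $\cQ>0$ on $\cA\setminus\{0\}$ when $F$ is close enough to $t_0$ in $C^2$.

Let $t_0>0$. Identify $\Sigma$ with the sphere $\{t=t_0\}$ by radial projection, and identify trace free tensors by taking trace free parts. As $F\to t_0$ in $C^2$, the quantities $\gamma$ and $s/V$ converge in $C^1$, and $h$ and $Ric$ converge uniformly. The exteriors are bi-Lipschitz equivalent with constants tending to $1$, and
\[
\int_\Sigma k\Lambda^{-1}k=\sup_f\Big(2\int_\Sigma kf-\int_E|Df|^2\Big),
\]
where $f$ decays at infinity. So $\cQ$ converges in norm. The operator which defines $\cA$, with values in $H^{-1}\times\R$, also converges in norm. Its limit has closed range, because the range of $\dv$ on trace free tensors has finite codimension. Hence unit vectors of $\cA$ lie at distance $o(1)$ from the limiting space $\cA$, and the claim follows from Lemma \ref{coercive}.

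Let $t_0=0$ and $\varepsilon=\|F\|_{C^2}$. As $\varepsilon\to0$ we have $s\to1$, $V_\nu\to1/2$ and $R_{\nu\nu}\to-1$. Moreover, $V$, $\nabla V$, $\nabla^2V$, $h$ and the tangential part of $Ric(\nu,\cdot)$ are $O(\varepsilon)$. Since $V>0$, Taylor's formula along geodesics gives $|\nabla V|^2\le C\varepsilon V$. Also $|\nabla s|=|h(Y)|\le C\varepsilon|\nabla V|$. Put $p=Vz$. Using $\Delta V=-HV_\nu-R_{\nu\nu}V$ and integrating by parts, we get
\begin{align*}
\cQ=\int_\Sigma\Big(&\frac{s|T|^2}{2V}+sV|\nabla z|^2+\frac12\big(sHV_\nu-sVR_{\nu\nu}+\nabla s\cdot\nabla V\big)z^2\\
&+Vz\,\nabla s\cdot\nabla z+sz\,h\cdot T-(sH+2V)zk-2k\Lambda^{-1}k\Big).
\end{align*}
Set $\cN=\int_\Sigma\big(V^{-1}|T|^2+V|\nabla z|^2+(H+V)z^2\big)$, and recall that $H\ge0$. The trace inequality on $E$ bounds $\Lambda^{-1}$ uniformly. So for small $\varepsilon$ the Cauchy--Schwarz inequality gives
\[
\cQ\ge c\,\cN-C\int_\Sigma k^2 .
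\]
Since $k$ has mean zero, its $L^2$ norm is controlled by the $H^{-1}$ norm of $\nabla k$. Thus \eqref{cod} gives
\[
\int_\Sigma k^2\le C\int_\Sigma\big(|T|^2+|\nabla p|^2+p^2\big)\le C\varepsilon\,\cN .
\]
Hence $\cQ\ge c\,\cN$ for small $\varepsilon$.
\end{proof}

\medskip

We turn to large spheres. Let $r_0=1$ and suppose $\cH\ne\emptyset$. After multiplying $\hat g$ by $(1+a)^4$, we have $\hat g=\Phi^4|dx|^2$ on $E$ and $\hat g=y^4|dx|^2$ on the mirror image of $E$, where
\[
\Phi=\frac{1+\phi}2\,U=1+b,\qquad y=\frac{1-\phi}2\,U=\frac a{|x|}-b .
\]
The function $b$ is harmonic in $\{|x|>1\}$ and decays, and $|b|\le1$. We use the same letter for its restriction to $\Sigma$, where $\phi=V+(1+V)b$. The mass of $\hat g$ is $2b_0\ge0$. Put $a'=y_0=a-b_0>0$, and write $b_1=\beta\cdot x$ with $\beta\in\R^3$.

In dimension three, spinors may be regarded locally as quaternions. An orthonormal frame acts by left multiplication by the imaginary units $e_1,e_2,e_3$, and right multiplication by constants is parallel. The scalar curvature of $\hat g$ vanishes as a distribution, so Witten's argument applies; see \cite[Section 3]{ST} and \cite{LL}. It gives a harmonic spinor $\psi\in H^1_{loc}(\hat N)$, tending to $1$ at infinity, with
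\begin{equation}\label{witten}
\int_{\hat N}|\nabla\psi|^2=8\pi b_0 .
\end{equation}
The Lichnerowicz formula \cite[Proposition 3.1]{LL} gives $\nabla^*\nabla\psi=0$ weakly. Hence $|\psi|$ is subharmonic, and $|\psi|\le1$. On $E$, the function $\Psi=\Phi^2\psi$ solves the flat Dirac equation $\sum e_i\partial_i\Psi=0$, and
\begin{equation}\label{point}
\re\Psi\le|\Psi|\le\Phi^2 .
\end{equation}

\begin{lemma}\label{center}
There is a universal $c>0$ such that, for small $a$,
\[
\|b\|_{L^{3/2}}\le Ca,\qquad |\beta|\le3b_0+3\|b\|^2,\qquad |\beta|\le\tfrac34(1-c)\,m .
\]
\end{lemma}

\begin{proof}
Expand $\Psi=1+|x|^{-3}x\zeta+O(|x|^{-3})$, where $x$ is viewed as an imaginary quaternion and $\zeta$ is constant. For an imaginary quaternion $\xi$, the vector field with components $\langle e_i\psi,\psi\xi\rangle$ is divergence free on $\hat N$. Its flux at infinity is $-8\pi\langle\zeta,\xi\rangle$. So $\zeta$ is real, and $\re\Psi-1$ has no components of degree $0$ or $1$. Multiply \eqref{point} by $1-e\cdot x/|x|$, where $e$ is a unit vector, and average over spheres tending to $\Sigma$. We get $2b_0-\frac23\beta\cdot e+2\|b\|^2\ge0$, which is the second estimate.

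Since $\phi$ is harmonic, the function $\min(1-\phi,\kappa)$ has Dirichlet energy $4\pi\cc\kappa\le Ca'\kappa$ on $N$ for $0<\kappa\le1$. The trace inequality from $E$ to $L^4(\Sigma)$ then shows that $\{y>\kappa\}\subset\Sigma$ has area at most $C(a'/\kappa)^2$. Hence $\|y\|_{L^{3/2}}\le Ca'$. This gives the first estimate, and also $\|b\|^2\le Ca^{3/2}$.

By H\"older's inequality, a cap of small fixed area carries at most half of $\int_\Sigma y$. As $y>0$ and $y_1=-\beta\cdot x$, it follows that $|\beta|\le3(1-c)(a-b_0)$. Combining this with $|\beta|\le3b_0+Ca^{3/2}$ gives $|\beta|\le\frac32(1-c)a$ with a smaller $c$. Finally, $m/a\to2$ as $a\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{round} for large spheres]
Suppose there is a sequence of fill-ins of the sphere $r_0=1$, with $m\to0$, none of which is the Schwarzschild region. We suppress the index and pass to subsequences freely. Normalize $u_0=1$, and write $u_1=\alpha\cdot x$ and $\eta=w-Vu$.

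\smallskip
\emph{Step 1. The boundary identities.} Equation \eqref{gauss} reads
\begin{equation}\label{g2}
q=\Delta u+(2-6m)u+2V\eta .
\end{equation}
Its mean is $q_0=2Vw_0-2m$. So $w_0>0$, and $\cH\neq\emptyset$. Its component of degree one is $q_1=-6mu_1$. As $q\ge0$, this gives $q_0\ge2m|\alpha|$. Next, $q=\frac12|T|^2-(u-1)q$, so \eqref{bessel} and \eqref{g2} give
\begin{equation}\label{qlow}
q_0\ge2m|\alpha|^2+\sum_{l\ge2}\Big((\lambda-2+6m)\|u_l\|^2-2V\langle u_l,\eta_l\rangle+c_l\|\eta_l\|^2\Big).
\end{equation}
Each term of the sum is at least $c(\lambda\|u_l\|^2+\|\eta_l\|^2)$. If $q_0=0$, then $u=1$, $w=m/V$ and $T=0$, which is excluded by Lemma \ref{cauchy}. So $\tau=\sqrt{q_0}>0$.

Put $j=w+\Lambda u=\eta+(\Lambda+V)u$. Then
\[
j_0=\frac{1+V+q_0}{2V}\ge1,\qquad j_1=\frac32(1+V)u_1,\qquad \sum_{l\ge2}\|j_l\|^2\le C\tau^2 .
\]
Since $\nu(\phi)=m-(1+V)\Lambda b$, identity \eqref{green} becomes
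\begin{equation}\label{main}
\frac{q_0}{2(1+V)}+j_0b_0+\frac{1+V}2\,\alpha\cdot\beta+\sum_{l\ge2}\langle j_l,b_l\rangle=0 .
\end{equation}

\smallskip
\emph{Step 2. Size estimates.} We claim that
\begin{equation}\label{size}
\tau\le Ca,\qquad |\alpha|+\|b\|_{H^{1/2}}\le C\tau,\qquad b_0+|\beta|\le C\tau^2 .
\end{equation}
By \eqref{main},
\begin{equation}\label{m2}
\tfrac14q_0+b_0\le|\alpha||\beta|+C\tau\|b\| .
\end{equation}
We have $|\alpha|\le\frac23\max(|\alpha|,|\alpha|^2)+\frac13$, and Step 1 gives $q_0\ge2m\max(|\alpha|,|\alpha|^2)$. So Lemma \ref{center} yields
\[
|\alpha||\beta|\le\tfrac14(1-c)q_0+b_0+\|b\|^2 .
\]
Inserting this in \eqref{m2}, we obtain $\tau\le C\|b\|$.

Now apply \eqref{energy} to the potential $Vu$, so that $p=V(u-1)$, $k=Vw-m$ and $f=(1+V)b$. Using Step 1 again,
\begin{equation}\label{half}
\|b\|^2_{H^{1/2}}\le C\big(\|p\|_{H^1}^2+\|k\|^2\big)\le C\big(\tau^2+\tau^4/a^2\big).
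\end{equation}
We have $\|b\|\le\|b\|_{L^{3/2}}^{3/5}\|b\|_{L^4}^{2/5}$ and $H^{1/2}\subset L^4$. Therefore
\[
\tau^2/a^2\le C\big(\tau^2/a^2+\tau^4/a^4\big)^{2/5},
\]
and $\tau\le Ca$. The second estimate in \eqref{size} follows from \eqref{half} and $|\alpha|\le\tau^2/2m$. The third follows from \eqref{m2}, Lemma \ref{center} and $|\alpha||\beta|\le\frac38\tau^2$.

\smallskip
\emph{Step 3. The limit of the boundary identities.} By \eqref{size} we may assume that $b_0/\tau^2\to\mu$, and that $b/\tau\to B$ in $L^2(\Sigma)$ with $B_0=B_1=0$. Let $\hat u,\hat\eta,\hat\jmath$ be the weak limits of the parts of degree at least two of $u/\tau,\eta/\tau,j/\tau$. Since $q/\tau\to0$ in $L^1$, equation \eqref{g2} gives $2\hat\eta_l=(\lambda-2)\hat u_l$. Hence $\hat\jmath_l=\frac12(l+1)(l+2)\hat u_l$, and \eqref{qlow} gives
\[
1\ge\sum_{l\ge2}\frac{\lambda(\lambda-2)}4\|\hat u_l\|^2=\sum_{l\ge2}\frac{l(l-1)}{(l+1)(l+2)}\|\hat\jmath_l\|^2 .
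\]
Put
\[
S_l=\frac{(l+1)(l+2)}{l(l-1)}\|B_l\|^2,\qquad S=\sum_{l\ge2}S_l .
\]
Dividing \eqref{main} by $\tau^2$ and passing to the limit, we get $\frac14+\mu=-\langle\hat\jmath,B\rangle\le\sqrt S$. Thus
\begin{equation}\label{S}
S\ge(\tfrac14+\mu)^2\ge\mu,\qquad S>0 .
\end{equation}

\smallskip
\emph{Step 4. The spinor energy on $E$.} By \eqref{point}, the mean of $|\Psi-1|^2$ on any sphere $|x|=\rho>1$ is at most the mean of $\Phi^4-1$, which is at most $C\tau^2$. So $(\Psi-1)/\tau$ converges smoothly on $\{|x|>1\}$ to a decaying solution $P$ of the flat Dirac equation. Extend $B$ harmonically to this region. Then \eqref{point} gives $\re P\le2B$. Both sides have mean zero on spheres, so $\re P=2B$.

The part $P_l$ of homogeneity $-(l+1)$ satisfies $\sum e_iL_iP_l=-(l+1)P_l$, where $L=x\times\nabla$. Take real parts and pair with $\re P_l$ on the unit sphere. This gives $(l+1)\|\re P_l\|\le\sqrt\lambda\,\|\im P_l\|$, and so
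\[
\|P_l\|^2\ge\frac{2l+1}l\|\re P_l\|^2=\frac{4(2l+1)}l\|B_l\|^2 .
\]
Let $\theta=\sum\theta_ie_i$ be the Euclidean gradient of $\log\Phi$. The conformal change of the spin connection gives
\[
\int_E|\nabla\psi|^2=\int_{|x|>1}\Phi^{-2}\sum_i\big|\partial_i\Psi-3\theta_i\Psi-e_i\theta\Psi\big|^2dx .
\]
After division by $\tau^2$, the integrand converges locally uniformly to
\[
\sum_i|\partial_iP-3\partial_iB-e_i\nabla B|^2=|\nabla P|^2-6\nabla\re P\cdot\nabla B+6|\nabla B|^2=|\nabla P|^2-6|\nabla B|^2 ,
\]
where the Dirac equation removes one cross term. Integrate over $\{|x|>\rho\}$ and let $\rho\to1$. By Fatou's lemma,
\[
\liminf\frac1{8\pi\tau^2}\int_E|\nabla\psi|^2\ge\sum_{l\ge2}\frac{l+1}2\Big(\frac{4(2l+1)}l-6\Big)\|B_l\|^2=\sum_{l\ge2}(l-1)S_l .
\]
By \eqref{witten} the left side is at most $\mu$, and by \eqref{S} the right side is at least $S\ge\mu$. So equality holds throughout, and we conclude that
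\begin{equation}\label{eq}
B=B_2\ne0,\qquad \int_{\hat N\setminus E}|\nabla\psi|^2=o(\tau^2).
\end{equation}

\smallskip
\emph{Step 5. The second end.} The Kelvin transform identifies the compactified mirror image of $E$ with the unit ball. There $\hat g=(a'Z)^4|dx|^2$, where $Z$ is the positive harmonic function
\[
Z=1-\frac1{a'}\sum_{l\ge1}|x|^lb_l .
\]
By \eqref{size}, $a'/a\to1$ and $\sigma=\tau/a'$ is bounded. We may assume that $\sigma$ converges. Let $B^*$ be the harmonic quadratic polynomial which extends $B_2$. Then $(1-Z)/\sigma\to B^*$ smoothly in the open ball, and $Z$ converges to a positive function. For the metric $Z^4|dx|^2$, \eqref{eq} says that $\int|\nabla\psi|^2=o(\sigma^2)$. As $\psi$ is bounded and harmonic, it converges smoothly to a parallel spinor $\psi_\infty$.

We claim that $|\psi_\infty|=1$. The function $G=(1-\phi)/(1+\phi)$ is $\hat g$-harmonic, with a pole at the center of the ball and flux $4\pi a'$. On $E$ we have $G<1$. In the ball $G=\Phi(x/|x|^2)/(a'|x|Z)$, which is at most $C/a$ on $|x|=1/2$. By the maximum principle there is a regular value $\kappa\le C/a$ such that $\{G\ge\kappa\}\subset\{|x|<1/2\}$. Integrating by parts, and splitting the integral between $E$ and its complement,
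\begin{align*}
4\pi a'\min_{|x|\le1/2}(1-|\psi|)&\le\int_{\{G=\kappa\}}(1-|\psi|)\,|\nabla G|\le\int_{\{G<\kappa\}}|\nabla\psi|\,|\nabla G|\\
&\le C\tau(4\pi a')^{1/2}+o(\tau)(4\pi a'\kappa)^{1/2}=o(a).
\end{align*}
Since $|\psi_\infty|$ is constant, the claim follows.

Finally we recover the curvature from the spinor, as in \cite{BF}. The Ricci tensor of $Z^4|dx|^2$ is
\[
Ric=-2Z^{-1}\partial^2Z+6Z^{-2}dZ\otimes dZ-2Z^{-2}|dZ|^2|dx|^2 .
\]
So $Ric/\sigma$ converges smoothly, and its limit at the origin is $2\,\partial^2B^*$. The spinor $Ric(e_i)\cdot\psi$ is a linear combination of commutators of covariant derivatives of $\psi$. Since $\nabla\psi/\sigma\to0$ in $L^2$, it follows that $\sigma^{-1}Ric(e_i)\cdot\psi\to0$ in the sense of distributions. As $|\psi_\infty|=1$, the limit of $Ric/\sigma$ is zero. Hence $B_2=0$, which contradicts \eqref{eq}.
\end{proof}

Lemma \ref{key} holds for every radial graph, so it reduces static rigidity to a linear question on the surface whenever $\cQ$ is positive. It cannot settle the remaining spheres by itself, since the coefficient of degree one in Lemma \ref{coercive} becomes negative soon after $r_0=4m$. An effective form of Steps 4 and 5 seems to be the natural way to approach them.

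\end{document}
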